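\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definitions}[para]{Definitions}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\newcommand\HH{\mathbb H}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\calc{\mathcal C}
\newcommand\calf{\mathcal F}
\newcommand\calg{\mathcal G}
\newcommand\tW{\widetilde W}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\arccosh{arccosh}

\begin{document}

\title[Thick points, volume and $k$-free groups]{Thick points, hyperbolic volume and $k$-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

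\begin{abstract}
Let $M$ be a closed, orientable hyperbolic $3$-manifold with $k$-free fundamental group. For $k=4$ we strengthen the theorem of Culler and Shalen that $M$ has a $\log 7$-semithick point, and deduce that $\vol M>5.55$. We show by example that $M$ need not contain a ball of radius $(\log7)/2$, however large $k$ may be. Nevertheless, the volume of $M$ always exceeds that of a ball of radius $(\log(2k-1))/2$, which is asymptotic to $\pi k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much room there must be in a closed hyperbolic $3$-manifold when all the subgroups of small rank in its fundamental group are free. We begin with the terms needed to describe what is known.

\begin{definitions}
A group is {\it $k$-free} if each subgroup that can be generated by $k$ elements is free. Elements of a group are {\it independent} if they form a basis of a free subgroup.

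For a point $P$ of a closed hyperbolic $3$-manifold $M$, let $\ell_P$ be the length of a shortest essential loop based at $P$. The point $P$ is {\it $\lambda$-thick} if $\ell_P\ge\lambda$, that is, if it is the center of an embedded ball of radius $\lambda/2$. It is {\it $\lambda$-semithick} if the loops of length $<\lambda$ based at $P$ all lie in one cyclic subgroup of $\pi_1(M,P)$.
\end{definitions}

Suppose that $M$ is closed and orientable and that $\pi_1(M)$ is $k$-free. For $k=2$ and $k=3$ the manifold $M$ has a $\log(2k-1)$-thick point; see \cite{paradoxical}, \cite{accs}, \cite[Corollary 4.2]{surgery} and \cite[Corollary 9.3]{singular}. For $k=4$, the main theorem of Culler and Shalen's paper \cite{fourfree} provides a $\log7$-semithick point, and is used there to prove that $\vol M>3.44$.

Guzman and Shalen have extended this work in two directions. In \cite{gs1} they find, for each $k\ge3$, a point at which every set of loops of length $<\log(2k-1)$ generates a group of rank at most $k-3$. In \cite{gs2} they show, for $k=4$ and each $\lambda\ge\log7$, that there is either a $\lambda$-semithick point or a point whose thickness is at least an explicit decreasing function of $\lambda$. They obtain $\vol M>3.57$ for $k=4$ and $\vol M>3.77$ for $k=5$, which are the best bounds of which we are aware. For large $k$, their estimate for the rank of $\pi_1(M)$ in \cite{gs3} gives $\vol M>k/168$. A linear bound with a coefficient of order $1$ is set as a goal in \cite{gs1}.

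Our first result controls thickness and semithickness at one and the same point. It is proved in Section \ref{semithick section}.

\begin{theorem}\label{semithick}
Let $M$ be a closed, orientable hyperbolic $3$-manifold with $4$-free fundamental group. Then there are a point $P\in M$, a maximal cyclic subgroup $C$ of $\pi_1(M,P)$ and a number $\lambda\ge\ell_P$ such that
\begin{enumerate}
\item $C$ contains a shortest essential loop at $P$, and all loops at $P$ of length $<\lambda$;
\item there are three loops at $P$ of length exactly $\lambda$ which, together with a generator of $C$, are independent.
\end{enumerate}
In particular $P$ is $\lambda$-semithick, and
\begin{equation}\label{tradeoff}
\frac1{1+e^{\ell_P}}+\frac3{1+e^\lambda}\le\frac12 .
\end{equation}
\end{theorem}

Since $\ell_P\le\lambda$, the inequality (\ref{tradeoff}) forces $\lambda\ge\log7$, and we recover \cite[Theorem 1.4]{fourfree}. It gives more unless $P$ is $\log7$-thick. For example, if $\ell_P\le\log3$ then $P$ is $\log11$-semithick.

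One would like to replace ``semithick'' by ``thick'', and to continue the pattern of the cases $k=2,3$ to all $k$. We prove in Sections \ref{cusped section} and \ref{closed section} that this is impossible.

\begin{theorem}\label{examples}
For every $k$ there is a closed, orientable hyperbolic $3$-manifold with $k$-free fundamental group which has no $\log7$-thick point.
\end{theorem}

Thus $k$-freeness guarantees a $\log(2k-1)$-thick point if and only if $k\le3$. What is true for all $k$ is that {\it every} point is $\log(2k-1)$-thick on average. For a unit tangent vector $\xi$ at $P$, let $\rho_P(\xi)$ be the distance from $P$ to its cut locus in the direction $\xi$. Then $P$ is $\log(2k-1)$-thick exactly when $e^{2\rho_P(\xi)}\ge2k-1$ for all $\xi$.

\begin{theorem}\label{mean}
Let $k\ge2$, and let $M$ be a closed, orientable hyperbolic $3$-manifold with $k$-free fundamental group. For every $P\in M$, the mean value of $e^{2\rho_P}$ on the unit tangent sphere at $P$ is at least $2k-1$. The volume of $M$ exceeds that of a hyperbolic ball of radius $(\log(2k-1))/2$:
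$$\vol M>\pi\left(\frac{2k(k-1)}{2k-1}-\log(2k-1)\right).$$
\end{theorem}

This is proved in Section \ref{mean section}. For $k=4,5,6$ it gives the lower bounds $4.65$, $7.05$ and $9.60$, and for large $k$ the bound is asymptotic to $\pi k$. When $k=4$, Theorem \ref{semithick} allows us to do better.

\begin{theorem}\label{four}
Every closed, orientable hyperbolic $3$-manifold with $4$-free fundamental group has volume greater than $5.55$.
\end{theorem}

\begin{corollary}\label{homology}
Let $M$ be a closed, orientable hyperbolic $3$-manifold. If $\vol M$ is at most $5.55$, $7.05$ or $7.32$, then $\dim H_1(M;\ZZ_2)$ is at most $7$, $10$ or $13$ respectively.
\end{corollary}

These two results are proved in Section \ref{nearby section}. The first two conclusions of the corollary were obtained in \cite{gs2} for volumes at most $3.69$ and $3.77$. We do not claim that our volume bounds are sharp. The bound $5.55$ falls a little short of the value $5.7$ that a $\log7$-thick point would give by B\"or\"oczky's theorem \cite{boroczky}.

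\begin{para}
Here is an outline of the arguments. The $\log(2k-1)$ theorem of \cite{paradoxical} and \cite{accs} says that independent loops of lengths $d_1,\dots,d_m$ satisfy $\sum2/(1+e^{d_i})\le1$. We prove a relative version. If the loops generate a free product with a subgroup $H$, then the right-hand side may be replaced by the visual measure of the part of the sphere at infinity that lies in the Dirichlet domain of $H$. Taking for $H$ the group generated by all loops shorter than a given length, we find that a definite proportion of the geodesics leaving $P$ minimize distance for half that length. Summing over the relevant lengths gives Theorem \ref{mean}.

If Theorem \ref{semithick} were false, $M$ would be covered by two open sets whose components carry locally free subgroups, and this is incompatible with $H_3(M)\ne0$. The strategy is that of \cite{accs}, \cite{fourfree} and \cite{gs1}. The new feature is that the length below which a loop counts as short varies from point to point.

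For Theorem \ref{examples} we assemble cusped manifolds from explicit polyhedra, in the pattern of a large trivalent graph, so that every point lies on an essential loop of length less than $\log7$. The part lying over any subtree has free fundamental group, and we deduce that suitable Dehn fillings are $k$-free. The shapes of the polyhedra depend on one complex number, which is located in the Appendix.
\end{para}

\section{General conventions}

\begin{para}\label{groups}
In Sections \ref{mean section}--\ref{nearby section} we write $M=\HH^3/\Gamma$ for a closed, orientable hyperbolic $3$-manifold. Each non-trivial element of $\Gamma$ lies in a unique maximal cyclic subgroup, namely its centralizer. We use without comment the fact that $m$ elements which generate a free group of rank $m$ are independent.

By tameness \cite{agol}, \cite{cg} and the covering theorem \cite{canary}, a finitely generated subgroup of $\Gamma$ is geometrically finite or is virtually a closed surface group. A geometrically finite group of infinite covolume has a limit set of measure zero \cite{ahlfors}. Hence {\it the limit set of a finitely generated free subgroup of $\Gamma$ has measure zero.}
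\end{para}

\begin{para}\label{caps}
Given $z\in\HH^3$, we write $|\gamma|_z$, or simply $|\gamma|$, for $\dist(z,\gamma z)$. We identify the unit tangent sphere at $z$ with the sphere at infinity $S_\infty$, and denote its rotation-invariant probability measure by $\mu_z$. Thus $\mu_{\gamma z}(\gamma E)=\mu_z(E)$.

For $\gamma\ne1$, let $K(\gamma,r)$ be the set of $\xi\in S_\infty$ such that the point at distance $r$ from $z$ in the direction $\xi$ is strictly closer to $\gamma z$ than to $z$. It is empty if $2r\le|\gamma|$. Otherwise it is an open round cap, the cosine of whose angular radius is $\tanh(|\gamma|/2)/\tanh r$, so that
\begin{equation}\label{cap measure}
\mu_z(K(\gamma,r))=\frac12\left(1-\frac{\tanh(|\gamma|/2)}{\tanh r}\right).
\end{equation}
The increasing union $K(\gamma,\infty)$ of these caps has measure $1/(1+e^{|\gamma|})$. It is the set on which the Poisson kernel $d\mu_{\gamma z}/d\mu_z$ exceeds $1$.
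\end{para}

\begin{para}
For $H\le\Gamma$, let $\rho_H(\xi)\in(0,\infty]$ be the length of the part of the ray from $z$ to $\xi$ that lies in the Dirichlet domain of $H$ centered at $z$. Thus $\rho_H(\xi)\ge r$ if and only if $\xi$ lies in no $K(\gamma,r)$ with $1\ne\gamma\in H$. We set
$$\Delta(H)=\{\xi:\rho_H(\xi)=\infty\},\qquad\omega(H)=\mu_z(\Delta(H)).$$
If $z$ lies over $P$, then $\rho_\Gamma=\rho_P$. Writing $B(r)=\pi(\sinh2r-2r)$ for the volume of a ball of radius $r$, we have
\begin{equation}\label{polar}
\vol M=\int B(\rho_\Gamma)\,d\mu_z=\int_0^\infty4\pi\sinh^2r\;\mu_z\{\rho_\Gamma\ge r\}\,dr.
\end{equation}
\end{para}

\begin{para}\label{hyperboloid}
In the hyperboloid model we choose the sign of the bilinear form so that $x\cdot y=\cosh\dist(x,y)$. For $y\in\HH^3$ and a future timelike vector $V$ we have $y\cdot V\ge\sqrt{V\cdot V}$. A horoball is represented by the null vector $v$ for which $\log(x\cdot v)$ is the signed distance from $x$ to the horoball. A parabolic isometry which translates the bounding horosphere through Euclidean distance $1$ moves $x$ through a distance $d$ given by
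\begin{equation}\label{parabolic}
\cosh d=1+\tfrac12(x\cdot v)^2 .
\end{equation}
If horoballs $v$ and $v'$ are at signed distance $d$, we call $w=e^{d/2}$ the {\it weight} of the line joining their centers. Then $v\cdot v'=2w^2$.
\end{para}

\section{Structure of $k$-free groups}

We shall use Rosenmann's notion of dependence closure; see \cite{rv}. A closely related operation was introduced for $k$-free groups in \cite{gs2}.

\begin{definitions}\label{closure}
An element $\gamma$ of a group $\Gamma$ {\it depends} on a subgroup $A$ if the homomorphism $A\star\ZZ\to\Gamma$, which is the inclusion on $A$ and sends the generator of $\ZZ$ to $\gamma$, is not injective. A subgroup is {\it closed} if it contains every element that depends on it.

An element that depends on $A$ depends on every larger subgroup, so an intersection of closed subgroups is closed. We write $\cl S$ for the smallest closed subgroup containing a set $S$. Note that a closed subgroup contains all roots of its elements, and that a non-trivial closed subgroup is its own normalizer.
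\end{definitions}

\begin{lemma}\label{locally free}
If $\Gamma$ is $k$-free and $S\subset\Gamma$ has fewer than $k$ elements, then $\cl S$ is locally free.
\end{lemma}

\begin{proof}
Consider the subgroups $A$ with $S\subset A\subset\cl S$ such that each finite subset of $A$ lies in a subgroup of $A$ of rank $<k$. These are locally free, and by Zorn's lemma there is a maximal one, $A$. It suffices to show that $A$ is closed.

Suppose that $\gamma$ depends on $A$, so that $\gamma\in\cl S$. Any finite subset of $\langle A,\gamma\rangle$ lies in $\langle A_0,\gamma\rangle$ for some $A_0\le A$ of rank $r<k$. Since a relation involves only finitely many elements of $A$, we may choose $A_0$ so that $\gamma$ depends on it. The group $\langle A_0,\gamma\rangle$ is free of rank at most $r+1$. Its rank is not $r+1$, for then $\gamma$ and a basis of $A_0$ would be independent. So its rank is less than $k$, and the maximality of $A$ gives $\gamma\in A$.
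\end{proof}

\section{Dirichlet domains at infinity}\label{mean section}

Throughout this section $z$ is an arbitrary point of $\HH^3$. For $H=\{1\}$ the next result is the $\log(2k-1)$ theorem for subgroups of $\Gamma$, and the first half of its proof is the paradoxical decomposition of \cite{paradoxical}.

\begin{proposition}\label{relative}
Let $H\le\Gamma$ be finitely generated and free, and suppose that $\beta_1,\dots,\beta_m\in\Gamma$, together with a basis of $H$, are independent. Then
$$\sum_{i=1}^m\frac2{1+e^{|\beta_i|}}\le\omega(H).$$
\end{proposition}

\begin{proof}
Let $\Omega$ be the domain of discontinuity of $L=\langle H,\beta_1,\dots,\beta_m\rangle$. By \ref{groups} it has full measure. As $L$ acts freely and properly discontinuously on $\Omega$, there is a Borel set $F$ whose $L$-translates partition $\Omega$. For $\beta\in\{\beta_1^{\pm1},\dots,\beta_m^{\pm1}\}$, let $E_\beta$ be the union of the sets $gF$ such that the reduced word representing $g$ begins with $\beta$. Then $\beta E_{\beta^{-1}}=\Omega-E_\beta$, so that
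$$\mu_z(E_\beta)+\mu_z(E_{\beta^{-1}})=\mu_z(E_\beta)+\mu_{\beta z}(S_\infty-E_\beta).$$
By \ref{caps}, the right-hand side does not increase if $E_\beta$ is replaced by $K(\beta,\infty)$, and it then equals $2/(1+e^{|\beta|})$. The sets $E_\beta$ are disjoint. It therefore suffices to show that their union $E$ satisfies $\mu_z(E)\le\omega(H)$.

For $\xi\in\Omega$, the value of $d\mu_{hz}/d\mu_z$ at $\xi$ tends to $0$ as $h$ leaves the finite subsets of $H$. So it is maximal for some $h\in H$, and then $h^{-1}\xi\in\Delta(H)$. Hence we may partition $E$ into Borel sets $E^h$, for $h\in H$, such that $hE^h\subset\Delta(H)$. On $\Delta(H)$ we have $\mu_{hz}\le\mu_z$, and so
$$\mu_z(E^h)=\mu_{hz}(hE^h)\le\mu_z(hE^h).$$
By the uniqueness of reduced words, the sets $hE$ with $h\in H$ are pairwise disjoint. Summing over $h$ gives $\mu_z(E)\le\mu_z(\Delta(H))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
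Let $z$ lie over $P$. Set $A_0=\{1\}$, which is closed since $\Gamma$ is torsion-free. For $j=1,\dots,k$, choose $\gamma_j\in\Gamma-A_{j-1}$ with $d_j=|\gamma_j|$ as small as possible, and set $A_j=\cl\{\gamma_1,\dots,\gamma_j\}$. The choice can be made because $A_{j-1}$ is locally free by Lemma \ref{locally free}, while $\Gamma$ is not. We have $d_1\le\dots\le d_k$.

Let $H_j$ be generated by the finitely many $\gamma$ with $|\gamma|<d_j$. Then $H_j\le A_{j-1}$, so $H_j$ is free. For $i\ge j$, the element $\gamma_i$ does not depend on $A_{i-1}$, which contains $H_j$ and $\gamma_j,\dots,\gamma_{i-1}$. By induction on $i$, a basis of $H_j$ and the elements $\gamma_j,\dots,\gamma_k$ are independent.

If $\gamma\notin H_j$ then $K(\gamma,d_j/2)$ is empty. Hence $\rho_\Gamma\ge d_j/2$ on $\Delta(H_j)$. Writing $u_j=1+e^{d_j}$ and $u_0=0$, we deduce from Proposition \ref{relative} that
$$\mu_z\{1+e^{2\rho_\Gamma}\ge u_j\}\ge\omega(H_j)\ge\sum_{i=j}^k\frac2{u_i}.$$
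Therefore
$$\int(1+e^{2\rho_\Gamma})\,d\mu_z\ \ge\ \sum_{j=1}^k(u_j-u_{j-1})\sum_{i=j}^k\frac2{u_i}\ =\ 2k,$$
which is the first assertion.

As a function of $u=e^{2r}>1$, the quantity $B(r)=\pi(\frac12(u-u^{-1})-\log u)$ is increasing and strictly convex. The function $\rho_\Gamma$ is not constant, since the Dirichlet domain is a polyhedron. The second assertion now follows from (\ref{polar}) and Jensen's inequality.
\end{proof}

\section{Existence of semithick points}\label{semithick section}

\begin{para}
For $z\in\HH^3$, let $\calc(z)$ be the finite set of maximal cyclic subgroups of $\Gamma$ that contain an element $\gamma\ne1$ with $|\gamma|_z$ minimal. Let $\lambda(z)$ be the minimum of $\max(|\gamma|_z,|\gamma'|_z)$ over all non-commuting pairs $\gamma,\gamma'$. The function $\lambda(\cdot)$ is continuous and $\Gamma$-invariant, and
\begin{equation}\label{second minimum}
\lambda(z)=\min_{\gamma\notin C}|\gamma|_z\quad\text{for every }C\in\calc(z).
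\end{equation}
For all $y$ sufficiently near $z$ we have $\calc(y)\subset\calc(z)$.
\end{para}

\begin{lemma}\label{epsilon}
Suppose that $\Gamma$ is $4$-free, and let $\epsilon>0$. Then there exist $z\in\HH^3$, a generator $c$ of a group in $\calc(z)$, and elements $\beta_1,\beta_2,\beta_3$ with $|\beta_i|_z<\lambda(z)+\epsilon$, such that $c,\beta_1,\beta_2,\beta_3$ are independent.
\end{lemma}

\begin{proof}
Set $S(z)=\{\gamma:|\gamma|_z<\lambda(z)+\epsilon\}$ and $A(z)=\cl S(z)$. For $C=\langle c\rangle\in\calc(z)$, let $m(z,C)$ be the largest number of elements of $S(z)$ which, together with $c$, are independent. Let $m(z)$ be the minimum of $m(z,C)$ over $C\in\calc(z)$. By (\ref{second minimum}) and $2$-freeness, $m(z,C)\ge1$. Assume that the lemma is false, so that $m(z)\in\{1,2\}$ for all $z$.

Choose a $\Gamma$-invariant function $\delta>0$ on $\HH^3$, not necessarily continuous, such that $\calc(y)\subset\calc(z)$ and $S(y)\supset S(z)$ whenever $\dist(y,z)<2\delta(z)$. We claim:
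\begin{equation}\label{constant}
\text{if $\dist(y,z)<2\delta(z)$ and $m(y)=m(z)$, then $A(y)=A(z)$.}
\end{equation}
To see this, choose $C=\langle c\rangle\in\calc(y)$ with $m(y,C)=m(y)$. Since $m(z,C)\ge m(z)=m(y)$, there is a set $T\subset S(z)$ of $m(y)$ elements which, together with $c$, are independent. It cannot be enlarged within $S(y)$, so every element of $S(y)$ depends on $\langle c,T\rangle$. Also $c\in A(z)$, because $S(z)$ contains a non-trivial power of $c$. Thus
$$A(z)\subset A(y)\subset\cl(\{c\}\cup T)\subset A(z),$$
and (\ref{constant}) is proved. Taking $y=z$, we see that $A(z)$ is the closure of at most three elements. It is therefore locally free by Lemma \ref{locally free}.

For each pair $(i,A)$ of the form $(m(z),A(z))$, let $U_{i,A}$ be the union of the open balls of radius $\delta(z)$ about all the points $z$ giving that pair. If two such balls meet, the center of the smaller lies within $2\delta(z)$ of the center $z$ of the larger. So (\ref{constant}) shows that $U_{i,A}\cap U_{i,A'}=\emptyset$ when $A\ne A'$. The nerve of the covering $(U_{i,A})$ is therefore a bipartite graph $\calg$. The group $\Gamma$ acts on $\calg$, preserving the two classes of vertices. The stabilizer of $(i,A)$ is the normalizer of $A$, which is $A$ by \ref{closure}. Hence all vertex and edge stabilizers are locally free.

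The sets $\bigcup_AU_{1,A}$ and $\bigcup_AU_{2,A}$ project to an open covering of $M$. A subordinate partition of unity gives an equivariant map $\HH^3\to\calg$, and hence a section of the projection
$$(\HH^3\times\calg)/\Gamma\to M.$$
The source is a graph of aspherical spaces with locally free fundamental groups. These spaces have no homology above dimension $1$, so the third homology group of the source vanishes by the Mayer--Vietoris sequence. This contradicts $H_3(M;\ZZ)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semithick}]
Apply Lemma \ref{epsilon} with $\epsilon=1/n$. After translating by elements of $\Gamma$ and passing to a subsequence, we may assume that the resulting points converge to a point $z$. By discreteness we may also assume that $c,\beta_1,\beta_2,\beta_3$ do not depend on $n$. Then $C=\langle c\rangle\in\calc(z)$, and $|\beta_i|_z\le\lambda(z)$. Since $\beta_i\notin C$, it follows from (\ref{second minimum}) that (1) and (2) hold with $\lambda=\lambda(z)$ at the image $P$ of $z$.

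Finally, let $c^j$ represent a shortest essential loop. Applying Proposition \ref{relative} to $c^j,\beta_1,\beta_2,\beta_3$, with $H=\{1\}$, gives (\ref{tradeoff}).
\end{proof}

\section{Nearby volume}\label{nearby section}

To prove Theorem \ref{four} we need to know how the Dirichlet domain of a cyclic group meets spheres of finite radius.

\begin{lemma}\label{cyclic}
Let $C\le\Gamma$ be infinite cyclic, let $z\in\HH^3$, and let $\ell$ be the minimum of $|\gamma|$ for $1\ne\gamma\in C$. Then $\omega(C)\le\tanh(\ell/2)$, and for every $r>0$ we have
$$\mu_z\{\rho_C\ge r\}\ge\min\big(1,\ \omega(C)\coth r\big).$$
\end{lemma}

\begin{proof}
For $r\le\ell/2$ the left-hand side is $1$, so we consider $r>\ell/2$. Let $N_r$ be the closed metric ball of radius $r$ about the image of $z$ in the open solid torus $\HH^3/C$, and let $O_r$ be the unbounded component of its complement. Let $\Sigma_r$ be the set of directions $\xi$ with $\rho_C(\xi)>r$ whose geodesics enter $O_r$ at time $r$. The sets $\Sigma_r$ decrease with $r$ and contain $\Delta(C)$. Put $\sigma=\mu_z(\Sigma_r)$ and $t=\tanh r$. We shall show that $t\sigma$ is non-increasing.

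Exclude the discrete set of radii for which the sphere of radius $r$ about $z$ passes through a vertex of the Dirichlet domain of $C$, or is tangent to an edge or a face. For the other radii, $\partial O_r$ is a closed orientable surface, obtained from the closure of $\Sigma_r$ by identifying boundary arcs in pairs. No component of $\partial O_r$ is a sphere. Indeed, such a sphere would bound a ball disjoint from $O_r$, and hence containing $N_r$, whereas $N_r$ contains an essential loop. Thus $\chi(\partial O_r)\le0$.

Give $\Sigma_r$ the metric of the unit sphere. Each boundary arc lies on the rim of a cap $K(\gamma,r)$. If this cap has angular radius $\vartheta$, the arc has geodesic curvature $k_g=-\cot\vartheta$ as seen from $\Sigma_r$. Since $t\cos\vartheta$ is constant by \ref{caps}, we have $t\,d\vartheta/dt=\cot\vartheta$. Hence
$$\int_{\partial\Sigma_r}k_g=4\pi t\,\frac{d\sigma}{dt}.$$
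Near a vertex $v$ of $\partial O_r$, the set $O_r$ is the common exterior of finitely many balls. Its tangent cone at $v$ is therefore a convex polyhedral cone, and the sum $\Theta_v$ of the face angles at $v$ is at most $2\pi$. By the Gauss--Bonnet theorem,
$$4\pi\frac{d(t\sigma)}{dt}=4\pi\sigma+\int_{\partial\Sigma_r}k_g=2\pi\chi(\partial O_r)-\sum_v(2\pi-\Theta_v)\le0 .$$
At an excluded radius $\sigma$ can only jump downward. So $t\sigma$ is non-increasing.

The limit of $t\sigma$ as $r\to\infty$ is at least $\omega(C)$. Hence $\omega(C)\le t\sigma\le t\,\mu_z\{\rho_C\ge r\}$ for every $r>\ell/2$, and both assertions follow.
\end{proof}

\begin{para}\label{radii}
Suppose now that $\Gamma$ is $4$-free. Let $P$, $C$ and $\lambda$ be given by Theorem \ref{semithick}, and let $z$ lie over $P$. Set $u=e^\lambda\ge7$ and $\omega=6/(1+u)$. By Proposition \ref{relative}, applied with $H=C$, and Lemma \ref{cyclic},
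$$\omega\le\omega(C)\le\tanh(\ell_P/2).$$
Define $r_0\le r_1<r_2$ by
$$\tanh r_0=\omega,\qquad r_1=\lambda/2,\qquad\sinh^2r_2=\frac{4a^2}{4a-b},$$
where $a=\sinh^2r_1$ and $b=\sinh^2r_0$. Distinct points $gz$ and $g'z$ of the orbit of $z$ are at distance at least $2r_0$, and at distance at least $2r_1$ unless $gC=g'C$.
\end{para}

The next lemma adapts a classical argument with disjoint caps from the theory of sphere packings.

\begin{lemma}\label{tail}
For $r_1<r<r_2$ we have
$$\mu_z\{\rho_\Gamma\ge r\}\ge\omega\coth r\cdot\frac{\coth r-\coth r_2}{\coth r_1-\coth r_2}.$$
\end{lemma}

\begin{proof}
We first show that $K(\gamma,r_2)\cap K(\gamma',r_2)=\emptyset$ if $\gamma\notin C$ and $\gamma'\ne1,\gamma$. Otherwise some point $y$ has distance $r_2$ from $z$, and distance less than $r_2$ from $\gamma z$ and $\gamma'z$. By \ref{radii} we may call these three orbit points $x_1,x_2,x_3$ in such an order that $x_1$ is at distance at least $2r_1$ from the others. Put $s=2a/(4a-b)\in(0,1)$ and $V=(1-s)x_1+\frac s2(x_2+x_3)$. Then
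$$V\cdot V\ge1+4s(1-s)a+s^2b=\cosh^2r_2,$$
while $y\cdot V<\cosh r_2$. This contradicts \ref{hyperboloid}.

Thus the caps $K(\gamma,r_2)$ with $\gamma\notin C$ are disjoint subsets of $\{\rho_C\ge r\}$. Since $|\gamma|\ge2r_1$ for such $\gamma$, it follows from (\ref{cap measure}) that
$$\mu_z(K(\gamma,r))\le\tau\,\mu_z(K(\gamma,r_2)),\qquad\text{where }\tau=\frac{\coth r_1-\coth r}{\coth r_1-\coth r_2}.$$
Hence $\mu_z\{\rho_\Gamma\ge r\}\ge(1-\tau)\mu_z\{\rho_C\ge r\}$, and Lemma \ref{cyclic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
For $r\le r_1$ we have $\{\rho_\Gamma\ge r\}=\{\rho_C\ge r\}$. By Lemma \ref{cyclic}, the interval $[0,r_1]$ contributes to the last integral in (\ref{polar}) at least
$$B(r_0)+4\pi\omega\int_{r_0}^{r_1}\sinh r\cosh r\,dr=2\pi(\omega\cosh^2r_1-r_0)=\pi\Big(3+\frac3u-\log\frac{u+7}{u-5}\Big).$$
Put $\delta=r_2-r_1$. By Lemma \ref{tail}, the interval $[r_1,r_2]$ contributes at least
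$$4\pi\omega\frac{\sinh r_1}{\sinh\delta}\int_{r_1}^{r_2}\cosh r\sinh(r_2-r)\,dr
=2\pi\omega\sinh r_1\Big(\frac{\delta\sinh r_2}{\sinh\delta}-\sinh r_1\Big)\ge\pi\omega\delta\sinh\lambda .$$

Set $Q=(u-5)(u+7)$ and $\eta=\sinh^2r_2-\sinh^2r_1=\sinh\delta\sinh(\lambda+\delta)$. We have $b=36/Q$ and
$$\frac1\eta=\frac4b-\frac1a=\frac Q9-\frac{4u}{(u-1)^2}.$$
Since $a\ge b$, it follows that $\eta\le12/Q\le3/7$. As $\lambda\ge\log7$, this forces $\delta<0.112$. Using $\coth\lambda\le25/24$ we get
$$\frac{\delta\sinh\lambda}\eta=\frac\delta{\sinh\delta\,(\cosh\delta+\coth\lambda\sinh\delta)}>0.888 .$$
Hence $\vol M\ge\pi f(u)$, where
$$f(u)=3+\frac3u-\log\frac{u+7}{u-5}+0.888\,\omega\eta .$$
For $u\ge7$ we have $3/u^2<3.1/Q$, and
$$-\frac{d(\omega\eta)}{du}=\eta\left(\frac6{(u+1)^2}+6\eta\Big(\frac29+\frac4{(u-1)^3}\Big)\right)\le\frac{12}Q\Big(\frac3{32}+\frac{13}{21}\Big)<\frac{8.6}Q .$$
So $f'(u)>(12-3.1-8.6)/Q>0$. Therefore
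$$\vol M\ge\pi f(7)=\pi\Big(\frac{24}7-\log7+0.888\cdot\frac9{28}\Big)=5.554\ldots .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{homology}]
DeBlois and Shalen prove in \cite{ds} that if $k\ge3$ and $\dim H_1(M;\ZZ_2)\ge\max(3k-4,6)$, then either $\pi_1(M)$ is $k$-free, or $\vol M$ exceeds $7.327\ldots$, twice the volume of a regular ideal octahedron. Combine the case $k=4$ with Theorem \ref{four}, and the cases $k=5,6$ with Theorem \ref{mean}.
\end{proof}

\section{A family of cusped manifolds}\label{cusped section}

In this section we construct finite-volume manifolds with no $\log7$-thick point. They are made of polyhedral solid tori, joined by layers of ideal tetrahedra over four-punctured spheres. Such layers are familiar from two-bridge link complements \cite{sw}, \cite{gf}. Their description by Markoff triples goes back to J\o rgensen; see also \cite{bowditch}.

\begin{para}\label{markoff}
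For a complex number $\phi$, set $\psi=\pi/3-\phi$, $p=e^{2i\phi}$ and $q=e^{2i\psi}$. Define
$$t_0=2\cos\phi,\qquad t_1=-2i\cot\phi\,\sin\psi,\qquad t_2=-2i\cot\phi\,\sin(\psi-\phi),$$
and $t_{j+3}=t_{j+1}t_{j+2}-t_j$. The identity
$$\sin^2\psi+\sin^2(\psi-\phi)-2\cos\phi\sin\psi\sin(\psi-\phi)=\sin^2\phi$$
gives $t_0^2+t_1^2+t_2^2=t_0t_1t_2$. The recursion preserves this relation, so that
\begin{equation}\label{ptolemy}
t_{j+1}^2+t_{j+2}^2=t_jt_{j+3}\quad\text{for all }j\ge0.
\end{equation}
We use the upper half-space model $\CC\times(0,\infty)$, and denote by $g$ the isometry which extends $\zeta\mapsto p^2\zeta$.
\end{para}

\begin{lemma}\label{numbers}
There is a number $\phi$, within $3\cdot10^{-5}$ of $0.49675-0.24474i$, with the following properties.
\begin{enumerate}
\item $t_4=t_2$.
\item $|t_0|^2,|t_3|^2<3.35$, $|t_1|^2<3.88$ and $|t_2|^2<3.04$.
\item The arguments $\theta_0,\theta_1,\theta_2,\theta_3$ of $t_0,t_1,t_2,t_3$ are within $0.01$ of $0.13$, $-0.65$, $0.43$, $-0.58$ respectively.
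\item The Euclidean triangles $(1,p,q)$ and $(1,p^{-1},q^{-1})$ are positively oriented.
\item The point $o=(w,h)=(0.53+0.45i,\,0.69)$ satisfies $\cosh\dist(o,go)<3.5$, and
$$|\cot\phi|\,\frac{|w-\zeta|^2+h^2}{|\zeta|h}<2.25\quad\text{for }\zeta=1,p,q.$$
\end{enumerate}
\end{lemma}

The proof is given in the Appendix. We fix this $\phi$. By (1) and the recursion, $t_{6-j}=t_j$ for $0\le j\le6$.

\begin{para}\label{solid torus}
{\it The solid torus.} Since $pq=e^{2\pi i/3}$ and $|p|>1$, the numbers $p$ and $q$ generate a discrete subgroup $\Lambda$ of $\CC^*$. Its elements are $\zeta_{a,b}=e^{2\pi ia/3}p^b$, with $a\in\ZZ/3$ and $b\in\ZZ$. The two triangles of \ref{numbers}(4) lie in the right half-plane. Being positively oriented, they define a covering map from a torus with two triangles to $\CC^*/\Lambda$. This map is a homeomorphism, because $2i\phi$ and $2i\psi$ generate the lattice $\exp^{-1}(\Lambda)$. Thus the $\Lambda$-translates of the two triangles triangulate $\CC^*$.

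Let $\tW$ be the union of the axis of $g$ and the ideal tetrahedra spanned by $\infty$ and the triangles of this triangulation. It is the closed region above a surface $\partial\tW$ made of ideal triangles. The quotient $W=\tW/\langle g\rangle$ is a solid torus with six ideal vertices $(a,b)\in\ZZ/3\times\ZZ/2$ on its boundary.

We give an edge of $\partial\tW$ the {\it label} $0$, $1$ or $2$ according as the ratio of its endpoints is $p^{\pm1}$, $q^{\pm1}$ or $(q/p)^{\pm1}$. At each $\zeta\in\Lambda$ we place the horoball of Euclidean diameter $|\zeta\tan\phi|$. The edge from $\zeta$ to $\zeta'$ then has weight $|\cot\phi|\,|\zeta-\zeta'|/\sqrt{|\zeta\zeta'|}$. So an edge labeled $j$ has weight $|t_j|$.

The dihedral angle of $\tW$ at an edge is the sum of the Euclidean angles opposite that edge in the two adjacent triangles. For the label $0$, it is therefore the argument in $(0,2\pi)$ of
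$$\frac{p-q}{1-q}\cdot\frac{p^{-1}-q^{-1}}{1-q^{-1}}=\frac{t_2^2}{t_1^2}.$$
For the labels $1$ and $2$ the corresponding products are $-t_0^2/t_2^2$ and $-t_1^2/t_0^2$. By \ref{numbers}(3), the dihedral angles at the labels $0,1,2$ are
\begin{equation}\label{W angles}
2\theta_2-2\theta_1,\qquad\pi+2\theta_0-2\theta_2,\qquad\pi+2\theta_1-2\theta_0 .
\end{equation}

For each $a$, two edges of $W$ labeled $0$ join $(a,0)$ to $(a,1)$. We call them {\it row} $a$. Between rows $a$ and $a+1$ lies an annulus, {\it strip} $a$, which carries $\pi_1(W)$. It has four triangles, one for each triple of its four vertices. Its edges labeled $1$ join $(a,b)$ to $(a+1,b+1)$, and those labeled $2$ join $(a,b)$ to $(a+1,b)$.
\end{para}

\begin{para}\label{block}
{\it The block.} Let $\Pi_0=\{12,34\}$, $\Pi_1=\{13,24\}$ and $\Pi_2=\{14,23\}$, with subscripts read modulo $3$. For $0\le j\le4$, let $S_j$ be a sphere with punctures $1,2,3,4$, triangulated as the boundary of a tetrahedron. For $m=j,j+1,j+2$, give the label $m$ to the two edges of $S_j$ that belong to $\Pi_m$.

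For $0\le j\le3$ we join $S_j$ to $S_{j+1}$ by a {\it layer} of two tetrahedra with vertices $1,2,3,4$, one for each edge $e\in\Pi_j$. In the tetrahedron associated with $e$, the two faces containing $e$ are glued to the faces of $S_j$ with the same vertices, and the other two faces are glued in the same way to $S_{j+1}$. The pairs of opposite edges of this tetrahedron have labels $\{j,j+3\}$, $\{j+1,j+1\}$ and $\{j+2,j+2\}$. The four layers form a {\it block}.

Six positive numbers are the edge weights of an ideal tetrahedron with horoballs at its vertices provided that the three products of opposite weights are the sides of a Euclidean triangle. The dihedral angle at an edge is then the angle opposite the corresponding side. (To see this, put one vertex at $\infty$.) By (\ref{ptolemy}) and \ref{numbers}(3), we may therefore realize each tetrahedron of the block so that an edge labeled $m$ has weight $|t_m|$. The dihedral angles in the first two layers are as follows.
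$$
\begin{array}{l|l}
\text{Layer }0&\text{Layer }1\\ \hline
\text{labels }0,3:\ \ \pi+2\theta_1-2\theta_2&\text{labels }1,4:\ \ \pi+2\theta_3-2\theta_2\\
\text{label }1:\ \ 2\theta_2-\theta_0-\theta_3&\text{label }2:\ \ \theta_1+\theta_2-2\theta_3\\
\text{label }2:\ \ \theta_0+\theta_3-2\theta_1&\text{label }3:\ \ \theta_2-\theta_1
\end{array}
$$
Layers $3$ and $2$ have the same angles as layers $0$ and $1$, with each label $m$ replaced by $6-m$.
\end{para}

\begin{para}\label{assembly}
{\it The assembly.} Let $n\ge8$ be a multiple of $4$. Tile $\HH^2$ by regular $n$-gons, three at each vertex, and color the vertices alternately black and white. Let $\Sigma$ be a closed surface which is the quotient of $\HH^2$ by a torsion-free group of symmetries preserving orientation and colors. We require that the union of any face with its neighbors embed in $\Sigma$. By residual finiteness, such surfaces exist with arbitrarily large injectivity radius. Let $G$ be the $1$-skeleton of the tiling of $\Sigma$.

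Take a copy $W_v$ of $W$ for each vertex $v$ of $G$, and match its rows $0,1,2$ with the faces at $v$ in counterclockwise order. Its strips then correspond to the edges at $v$. Suppose that an edge joins a black vertex $v$ to a white vertex $v'$, and corresponds to strip $a$ of $W_v$ and strip $a'$ of $W_{v'}$. For this edge take a block. Glue the triangles of $S_0$ to those of the first strip, and the triangles of $S_4$ to those of the second, sending the punctures $1,2,3,4$ respectively to
\begin{equation}\label{gluing}
\begin{aligned}
&(a,0),\ (a,1),\ (a+1,1),\ (a+1,0)&&\text{in }W_v,\\
&(a'+1,0),\ (a'+1,1),\ (a',0),\ (a',1)&&\text{in }W_{v'}.
\end{aligned}
\end{equation}
The labels $0,1,2$ of the strips are matched with the labels $0,1,2$ of $S_0$ and $6,5,4$ of $S_4$. So the gluings preserve weights, and hence horoballs. Note that the two edges of each row become identified. We call the resulting space $X$. A loop around a puncture of one of the spheres $S_j$ will be called a {\it meridian}.
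\end{para}

\begin{lemma}\label{hyperbolic}
The space $X$ is a complete, orientable hyperbolic $3$-manifold of finite volume. It has two cusps for each face of $\Sigma$, each running once around that face. Every meridian translates the corresponding horosphere through distance $1$.
\end{lemma}

\begin{proof}
Around an edge labeled $0$ there are two dihedral angles of a solid torus, and one from each of two blocks. Around an edge labeled $1$ or $2$ there are an angle of a solid torus and angles from one block. An edge labeled $3$ is interior to a block. By (\ref{W angles}) and \ref{block}, the angle sums for the labels $0,1,2,3$ are
\begin{align*}
&2(2\theta_2-2\theta_1)+2(\pi+2\theta_1-2\theta_2),\\
&(\pi+2\theta_0-2\theta_2)+2(2\theta_2-\theta_0-\theta_3)+(\pi+2\theta_3-2\theta_2),\\
&(\pi+2\theta_1-2\theta_0)+2(\theta_0+\theta_3-2\theta_1)+2(\theta_1+\theta_2-2\theta_3)+(\pi+2\theta_3-2\theta_2),\\
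&2(\pi+2\theta_1-2\theta_2)+4(\theta_2-\theta_1).
\end{align*}
Each equals $2\pi$, and the labels $4,5,6$ are symmetric to $2,1,0$. So $X$ is a hyperbolic manifold of finite volume. It is complete because the horoballs match. An orientation of $W_v$ extends over each adjacent block and determines an orientation of $W_{v'}$, by a rule which is the same for all edges. Since $G$ is bipartite, $X$ is orientable.

By (\ref{gluing}), a block joins the vertices of a row to the vertices of the row that belongs to the same face of $\Sigma$. It preserves the index $b$ for one of its two faces and switches it for the other. Going around a face one meets $n/2$ switches, which is an even number. This gives the description of the cusps.

The three triangles of strip $0$ at the vertex $1$ of $\tW$ lead from the edge $(1,p^{-1})$ to the edge $(1,p)$. So the corresponding meridian is the parabolic that fixes $1$ and sends $p^{-1}$ to $p$. In the coordinate $1/(\zeta-1)$ it is a translation through $|p+1|/|p-1|=|\cot\phi|$, and the horosphere has height $|\cot\phi|$. The same calculation applies at every vertex, by the symmetry of $\tW$ under $\Lambda$.
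\end{proof}

Set $\lambda_1=\arccosh3.57$. Since $\cosh\log7=25/7=3.571\ldots$, we have $\lambda_1<\log7$.

\begin{proposition}\label{thin}
Every point of $X$ lies on an essential loop of length less than $\lambda_1$.
\end{proposition}

\begin{proof}
First let $x$ lie in a tetrahedron of a block, with horoballs $v_1,\dots,v_4$. Write $x=V/\sqrt{V\cdot V}$, where $V=\sum c_iv_i$, $c_i\ge0$ and $\sum c_i=1$. Then $\sum c_i(x\cdot v_i)=\sqrt{V\cdot V}$, so $(x\cdot v_i)^2\le V\cdot V$ for some $i$. By \ref{hyperboloid} and \ref{numbers}(2), after renumbering the vertices we have
$$V\cdot V\le4\big(3.35(c_1c_2+c_3c_4)+3.88(c_1c_3+c_2c_4)+3.04(c_1c_4+c_2c_3)\big).$$
Put $y_j=2(c_1+c_j)-1$ for $j=2,3,4$. Then $8(c_1c_2+c_3c_4)=1+y_2^2-y_3^2-y_4^2$, and similarly for the other two terms. Each of the numbers $3.35$, $3.88$, $3.04$ is less than the sum of the other two, so the right-hand side is largest when all $y_j$ vanish. Thus $V\cdot V\le10.27/2$. By (\ref{parabolic}) and Lemma \ref{hyperbolic}, a meridian moves $x$ through a distance whose hyperbolic cosine is at most $1+10.27/4<3.57$.

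Now regard $\tW$ as a subset of the universal cover of $X$, so that $g$ is a deck transformation. Suppose that no non-trivial deck transformation moves $x\in\tW$ less than $\lambda_1$. The displayed quantity in \ref{numbers}(5) is $o\cdot v$, where $v$ is the horoball at $\zeta$. Since $1+2.25^2/2<3.57$, the point $o$ is moved less than $\lambda_1$ by $g$ and by the meridians at $1$, $p$ and $q$. The maps $\zeta\mapsto\zeta_{a,b}\,\zeta^{\pm1}$ preserve the axis of $g$ and the family of horoballs, and permute the triangles of $\partial\tW$ transitively. So for each such triangle $T$ there is a point $o_T$ which is strictly closer than $x$ to the axis and, in signed distance, to the three horoballs of $T$.

In particular $x$ is not on the axis. The four distance functions just mentioned are convex, so they have negative derivative at $x$ in the direction of $o_T$. Hence the unit vectors at $x$ that point toward the axis and toward the three vertices of $T$ lie in an open half-space. It follows that the closed ray from $x$ pointing directly away from the axis does not meet $T$ and does not end at a vertex of $T$. This holds for every $T$. But the ray ends at a point of $\CC^*$, so it must meet $\partial\tW$ or end at a point of $\Lambda$. This is a contradiction.
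\end{proof}

\begin{para}\label{pieces}
The middle spheres $S_2$ of the blocks are disjoint and embedded in $X$. They divide it into {\it pieces} $X_v$, one for each vertex of $G$.
\end{para}

\begin{lemma}\label{tree}
Let $G'$ be a subtree of $G$. Glue the pieces belonging to the vertices of $G'$ along the middle spheres belonging to the edges of $G'$. The resulting space has free fundamental group.
\end{lemma}

\begin{proof}
By collapsing the layers one at a time, we retract $X_v$ onto the image of $W_v$, and each of its three middle spheres onto the image of a strip. The image of $W_v$ is a solid torus in which three pairs of disjoint arcs have been identified. The image of a strip is an annulus carrying $\pi_1(W_v)$, with two of these three identifications. Hence $\pi_1(X_v)$ is free of rank $4$, and each middle sphere carries a free factor of rank $3$. So each time a new piece is attached along one sphere, the fundamental group is replaced by its free product with $\ZZ$.
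\end{proof}

\section{Closed manifolds with no $\log7$-thick point}\label{closed section}

We shall recognize $k$-freeness by a standard criterion.

\begin{lemma}\label{criterion}
Let $M$ be a closed, orientable hyperbolic $3$-manifold whose first Betti number exceeds $k$. If $\pi_1(M)$ is not $k$-free, it contains the fundamental group of a closed orientable surface of genus between $2$ and $k$.
\end{lemma}

\begin{proof}
By Grushko's theorem there is a freely indecomposable, non-cyclic subgroup $H$ of rank at most $k$. It has infinite index, since subgroups of finite index have first Betti number greater than $k$. An irreducible compact core \cite{scott} of $\HH^3/H$ has non-empty incompressible boundary. The genus of a boundary component is at least $2$ since $M$ is closed and hyperbolic, and is at most the first Betti number of the core by duality.
\end{proof}

\begin{lemma}\label{forest}
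Let $L>0$ be given. Suppose that $n>2L$ and that the injectivity radius of $\Sigma$ is sufficiently large. Let $\calf$ be a set of at most $L$ faces of $\Sigma$. Then each face in $\calf$ has an edge lying on no other face in $\calf$. If one such open edge is deleted from each face, the rest of the $1$-skeleton of $\bigcup\calf$ is a forest.
\end{lemma}

\begin{proof}
The first assertion holds because a face has $n$ distinct neighbors. The surface $\bigcup\calf$ collapses onto the graph in question, so it suffices to show that its components are disks. Each component lifts to $\HH^2$. If a lift were not a disk, the triangulation dual to the tiling would contain a simple circuit of length $l\le L$ enclosing at least one vertex. Euler's formula for the enclosed disk reads
$$\sum_{\text{interior }v}(6-n)+\sum_{\text{boundary }v}(3-\nu_v)=6,$$
where $\nu_v\ge1$ is the number of triangles of the disk at $v$. This gives $n\le2l$, a contradiction.
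\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $X^0\subset X$ be the compact manifold obtained by shrinking all the horoballs by a fixed large amount and removing their interiors, and set $X_v^0=X_v\cap X^0$. The geometry of $X$ near a piece does not depend on $n$ or $\Sigma$. So there is an $\epsilon>0$, independent of $n$ and $\Sigma$, such that every ball of radius $8\epsilon$ centered in $X^0$ is embedded and meets at most two pieces. Set $L=24k/\epsilon^2$. Choose $n$ and $\Sigma$ as in Lemma \ref{forest}, with $\Sigma$ of genus greater than $k$.

Let $M$ be obtained from $X^0$ by Dehn filling each boundary torus along a curve which crosses the meridian once. Each meridian then generates the fundamental group of its filling solid torus. There are infinitely many such curves on each torus. By Thurston's hyperbolic Dehn filling theorem \cite{thurston}, \cite[Chapter E]{bp}, when they are all sufficiently long $M$ is hyperbolic; and as their lengths tend to infinity, $M$ converges geometrically to $X$, the thick parts of $M$ converging to those of $X$. We may therefore choose the curves so that:
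\begin{enumerate}
\item $M$ has no $\log7$-thick point, by Proposition \ref{thin} and the inequality $\lambda_1<\log7$;
\item every ball of radius $4\epsilon$ in $M$ centered in $X^0$ is embedded and meets at most two of the sets $X_v^0$.
\end{enumerate}

It remains to show that $\pi_1(M)$ is $k$-free. The natural surjection $\pi_1(X)\to\pi_1(G)\to\pi_1(\Sigma)$ kills the cusp subgroups, so the first Betti number of $M$ exceeds $k$. Suppose that $\pi_1(M)$ is not $k$-free. By Lemma \ref{criterion} there is a $\pi_1$-injective map $f:F\to M$, where $F$ is a closed orientable surface of genus between $2$ and $k$. We may take $f$ to be pleated \cite[Chapter 8]{thurston}. It is then $1$-Lipschitz for a hyperbolic metric on $F$, whose area is less than $4\pi k$.

Choose a maximal $2\epsilon$-separated subset of $f^{-1}(X^0)$. The disks of radius $\epsilon$ about its points are disjoint, and they are embedded by (2) and $\pi_1$-injectivity. So it has at most $4k/\epsilon^2$ points. By (2) again, $f(F)$ meets at most $8k/\epsilon^2$ of the sets $X_v^0$. Let $\calf$ consist of the faces of $\Sigma$ incident to the corresponding vertices $v$. Then $\calf$ has at most $L$ elements. Let $G'$ be a forest given by Lemma \ref{forest}.

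If $f(F)$ meets a middle sphere in $X^0$, both faces adjacent to the corresponding edge belong to $\calf$, so that edge lies in $G'$. If $f(F)$ meets a filling torus, it meets the boundary of that torus, and so the torus belongs to a face in $\calf$.

Form a subset $Y$ of $M$ as follows. Take the union of the $X_v^0$ over the vertices of $G'$, remove thin neighborhoods of the middle spheres of all edges not in $G'$, and add the filling tori of the faces in $\calf$. We have just seen that $f(F)\subset Y$. Exactly one edge of each face in $\calf$ is missing from $G'$. By Lemma \ref{hyperbolic}, each added solid torus therefore meets the rest of $Y$ in a single annulus, whose core is a meridian. Adding these solid tori does not change the fundamental group. By Lemma \ref{tree}, every component of $Y$ has free fundamental group. This contradicts the $\pi_1$-injectivity of $f$.
\end{proof}

\begin{remark}
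Nor can one expect a $\log(2k-1)$-{\it semithick} point for all $k$. Let $M_0$ be the double of a compact orientable hyperbolic $3$-manifold $N$ with non-empty totally geodesic boundary. The kernel $H$ of the retraction $\pi_1(M_0)\to\pi_1(N)$ is the fundamental group of the double of the universal cover of $N$, so it is free and non-abelian. Since $H$ is normal and $M_0$ is compact, there is a $\lambda_0$ such that every point of $\HH^3$ is moved less than $\lambda_0$ by two non-commuting elements of $H$.

Doubling a cofinal tower of finite regular covers of $N$ gives regular covers $M_i$ of $M_0$ whose groups decrease to $H$, and whose first Betti numbers tend to infinity. No $M_i$ has a $\lambda_0$-semithick point. The group $\pi_1(M_0)$ has only finitely many conjugacy classes of surface subgroups of each genus \cite[Corollary 8.8.6]{thurston}, and none lies in $H$. By Lemma \ref{criterion}, for each $k$ the group $\pi_1(M_i)$ is $k$-free when $i$ is large.
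\end{remark}

\section{Appendix: Locating the parameter}

\begin{proof}[Proof of Lemma \ref{numbers}]
Set $\phi_0=0.49675-0.24474i$, and regard the $t_j$ as holomorphic functions of $\phi$. Their derivatives are determined by the recursion and the formulas
$$t_0'=-2\sin\phi,\qquad\frac{t_1'}{t_1}=-\frac2{\sin2\phi}-\cot\psi,\qquad\frac{t_2'}{t_2}=-\frac2{\sin2\phi}-2\cot(\psi-\phi).$$
Direct evaluation at $\phi_0$ gives the following table. The errors are less than $10^{-4}$ for $t_j$ and less than $0.3$ for $t_j'$.
$$
\begin{array}{c|r|r}
j&t_j(\phi_0)&t_j'(\phi_0)\\ \hline
0&1.8112+0.2356i&-1.0+0.4i\\
1&1.5645-1.1942i&-4.9+4.2i\\
2&1.5848+0.7234i&-6.5+4.3i\\
3&1.5323-0.9965i&-14.9+17.1i\\
4&1.5847+0.7234i&-36.7+25.2i
\end{array}
$$
Thus $\Phi=t_4-t_2=t_2(t_3-1)-t_1$ satisfies $|\Phi(\phi_0)|<3\cdot10^{-4}$ and $|\Phi'(\phi_0)|>30$.

On the disk $|\phi-\phi_0|\le0.02$ we have $|\cos\phi|\le1$, $|\sin\phi|\ge0.5$, and $|\sin\psi|,|\sin(\psi-\phi)|\le0.65$. Hence on this disk $|t_0|,|t_1|,|t_2|\le2.6$, $|t_3|\le8.8$ and $|\Phi|\le29$. By Cauchy's estimates, on the disk $|\phi-\phi_0|\le3\cdot10^{-5}$ each of these five functions differs from its linear Taylor polynomial by less than $10^{-4}$. On the boundary of the latter disk we therefore have
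$$|\Phi(\phi)-\Phi'(\phi_0)(\phi-\phi_0)|<4\cdot10^{-4}<9\cdot10^{-4}<|\Phi'(\phi_0)(\phi-\phi_0)|.$$
By Rouch\'e's theorem $\Phi$ has a zero $\phi$ in this disk, which proves (1).

At this zero, $t_0,\dots,t_3$ differ from the tabulated values by less than $10^{-3}$. This gives (2) and (3). Moreover $|\cot\phi|<1.71$, and with errors less than $10^{-3}$ we have
$$p=0.8904+1.3671i,\qquad q=0.2775+0.5465i.$$
The arguments of $(q-1)/(p-1)$ and $(q^{-1}-1)/(p^{-1}-1)$ are within $0.01$ of $0.84$ and $0.74$, which gives (4).

Finally, for $\zeta=1,p,q$ the quantity $(|w-\zeta|^2+h^2)/(|\zeta|h)$ is within $0.005$ of $1.304$, $1.285$, $1.298$ respectively, and $1.71\cdot1.31<2.25$. The number
$$\cosh\dist(o,go)=1+\frac{|p^2-1|^2|w|^2+(|p|^2-1)^2h^2}{2|p|^2h^2}$$
is within $0.01$ of $3.47$. This proves (5).
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol} I. Agol. Tameness of hyperbolic 3-manifolds. arXiv:math/0405568.

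\bibitem{surgery} I. Agol, M. Culler and P. B. Shalen. Dehn surgery, homology and hyperbolic volume. {\em Algebr. Geom. Topol.}, 6:2297--2312, 2006.

\bibitem{singular} I. Agol, M. Culler and P. B. Shalen. Singular surfaces, mod 2 homology, and hyperbolic volume, I. arXiv:math/0506396.

\bibitem{ahlfors} L. V. Ahlfors. Fundamental polyhedrons and limit point sets of Kleinian groups. {\em Proc. Nat. Acad. Sci. U.S.A.}, 55:251--254, 1966.

\bibitem{accs} J. W. Anderson, R. D. Canary, M. Culler and P. B. Shalen. Free Kleinian groups and volumes of hyperbolic 3-manifolds. {\em J. Differential Geom.}, 43:738--782, 1996.

\bibitem{bp} R. Benedetti and C. Petronio. {\em Lectures on hyperbolic geometry}. Springer-Verlag, 1992.

\bibitem{boroczky} K. B\"or\"oczky. Packing of spheres in spaces of constant curvature. {\em Acta Math. Acad. Sci. Hungar.}, 32:243--261, 1978.

\bibitem{bowditch} B. H. Bowditch. Markoff triples and quasifuchsian groups. {\em Proc. London Math. Soc.}, 77:697--736, 1998.

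\bibitem{cg} D. Calegari and D. Gabai. Shrinkwrapping and the taming of hyperbolic 3-manifolds. {\em J. Amer. Math. Soc.}, 19:385--446, 2006.

\bibitem{canary} R. D. Canary. A covering theorem for hyperbolic 3-manifolds and its applications. {\em Topology}, 35:751--778, 1996.

\bibitem{paradoxical} M. Culler and P. B. Shalen. Paradoxical decompositions, 2-generator Kleinian groups, and volumes of hyperbolic 3-manifolds. {\em J. Amer. Math. Soc.}, 5:231--288, 1992.

\bibitem{fourfree} M. Culler and P. B. Shalen. Four-free groups and hyperbolic geometry. arXiv:0806.1188.

\bibitem{ds} J. DeBlois and P. B. Shalen. Volume and topology of bounded and closed hyperbolic 3-manifolds, II. arXiv:2403.06058.

\bibitem{gf} F. Gu\'eritaud, with an appendix by D. Futer. On canonical triangulations of once-punctured torus bundles and two-bridge link complements. {\em Geom. Topol.}, 10:1239--1284, 2006.

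\bibitem{gs1} R. K. Guzman and P. B. Shalen. The geometry of $k$-free hyperbolic 3-manifolds. arXiv:1802.08350.

\bibitem{gs2} R. K. Guzman and P. B. Shalen. Hyperbolic volume, mod 2 homology, and $k$-freeness. arXiv:2010.03676.

\bibitem{gs3} R. K. Guzman and P. B. Shalen. The ratio of homology rank to hyperbolic volume, I. arXiv:2110.14847.

\bibitem{rv} A. Rosenmann and E. Ventura. Dependence over subgroups of free groups. arXiv:2107.03154.

\bibitem{sw} M. Sakuma and J. Weeks. Examples of canonical decompositions of hyperbolic link complements. {\em Japan. J. Math.}, 21:393--439, 1995.

\bibitem{scott} G. P. Scott. Compact submanifolds of 3-manifolds. {\em J. London Math. Soc.}, 7:246--250, 1973.

\bibitem{thurston} W. P. Thurston. The geometry and topology of 3-manifolds. Lecture notes, Princeton, 1978.

\end{thebibliography}
\end{document}
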